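\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\UUFP}{\underline{\underline{\operatorname{FP}}}}
\newcommand{\uueg}{{\underline{\underline E}}G}
\newcommand{\uuz}{\underline{\underline\Z}}
\newcommand{\bVC}{\textup{(bVC)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}

\title{Conjugacy classes and Bredon finiteness in soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Kochloukova,
Mart\'inez-P\'erez and Nucinkis, in the stronger form due to Groves and
Wilson: a soluble group of type Bredon-$\FP_0$ for the family of virtually
cyclic subgroups is virtually cyclic. The proof counts the conjugacy classes
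in a single coset of a normal subgroup. As an application we reach the same
conclusion for finitely presented elementary amenable groups.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns finiteness conditions on the classifying space $\uueg$ of a
group $G$ for the family of virtually cyclic subgroups. A model for $\uueg$ is
a $G$-CW complex in which virtually cyclic subgroups have contractible fixed
point sets and no other subgroup fixes a point. When $G$ is virtually cyclic a
point will do, and no other group is expected to have a model with finitely
many orbits of cells.

\begin{conjecture}[Juan-Pineda and Leary \cite{jpl}]
If $\uueg$ has a finite model, then $G$ is virtually cyclic.
\end{conjecture}

\noindent The corresponding algebraic conditions come from Bredon cohomology
and are written $\UUFP_n$, for $0\leq n\leq\infty$. Kochloukova,
Mart\'inez-P\'erez and Nucinkis proved that a soluble group of type
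$\UUFP_\infty$ is virtually cyclic, provided that its elements of infinite
order have centralizers of type $\FP_\infty$ \cite[Theorem 5.1]{kmn}. They use
Kropholler's classification of soluble groups of type $\FP_\infty$, associated
primes and presentations of centralizers to show that the group is polycyclic.
They then treat polycyclic groups by way of the prime divisors of the values of
an integer polynomial.

Groves and Wilson \cite{gw} gave a simpler proof, which needs only type
$\UUFP_0$. Von Puttkamer and Wu \cite[Theorem 1.15]{vpw2} noted that it
applies to finitely generated groups satisfying a weaker condition, which we
call \bVC: the group is covered by the conjugates of finitely many virtually
cyclic subgroups. We shall give a direct proof of the following statement,
which contains all of these.

\medskip\noindent{\bf Theorem \ref{main}.} {\sl A virtually soluble group with
property \bVC\ is virtually cyclic.}

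\medskip\noindent By induction one only has to show that an abelian normal
subgroup $A$ is finite when $G/A=\langle tA\rangle$ is infinite cyclic. The
point of our proof is to study the cosets $At^n$ with $n\geq1$ in place of
$A$. The number of conjugacy classes in $At^n$ is bounded \emph{independently
of $n$}. On the other hand, for suitable $n$ the coset $At^n$ has at least as
many classes as there are terms in a given chain of finite index submodules of
$A$. So these chains have bounded length, and $A$ is finite.

We know the proof in \cite{gw} through the accounts in \cite[Section 1]{vpw1}
and \cite[Theorem 1.15]{vpw2}. As described there, it uses results on the
torsion and non-torsion factors of normal series, together with a separate
lemma for torsion-free groups. The count above makes these steps unnecessary,
and it requires no structure theory of soluble groups.

The closest precedent for the count is in \cite[Section 1]{vpw1}, where the
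case $n=1$ is used to show that $N\rtimes_\phi\Z$ is not of type $\UUFP_0$ if
$\phi$ has infinitely many twisted conjugacy classes. Infinite cyclic quotients
are also exploited, for coverings by cyclic subgroups, in
\cite[Section 2]{bcel}. Our three lemmas are known, and we include their proofs
so that the proof of Theorem \ref{main} is complete as it stands.

The note ends with an application, Theorem \ref{amenable}. Von Puttkamer and
Wu conjectured that finitely presented groups of type $\UUFP_0$ are virtually
cyclic \cite[Conjecture B]{vpw1}, and left the elementary amenable case open.
We settle that case.

\section{Groups of type $\UUFP_0$}

\noindent Bredon modules for the family of virtually cyclic subgroups are
contravariant functors from the category of $G$-sets $G/V$, with $V$ virtually
cyclic, to abelian groups. The free module $\Z[-,G/V]$ sends $G/K$ to the free
abelian group on the set of $G$-maps $G/K\to G/V$. The group $G$ is of type
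$\UUFP_n$ if the constant module $\uuz$ has a projective resolution which is
finitely generated in degrees at most $n$. Each of these conditions implies
$\UUFP_0$, which says that there is an epimorphism
\begin{equation}\label{epi}
\bigoplus_{i=1}^r\Z[-,G/V_i]\twoheadrightarrow\uuz
\end{equation}
with $V_1,\ldots,V_r$ virtually cyclic. We write $g^x=x^{-1}gx$ and work with
the following property, introduced in \cite[Definition 1.10]{vpw2}.

\begin{itemize}
\item[\bVC] $G$ has virtually cyclic subgroups $V_1,\ldots,V_r$ whose union
meets every conjugacy class of $G$.
\end{itemize}

\noindent For the next two lemmas compare \cite[Lemma 2.3]{kmn},
\cite[Lemma 2.2]{gw} and \cite[Lemmas 1.13 and 1.14]{vpw2}.

\begin{lemma}\label{fp0}
A group of type $\UUFP_0$ has property \bVC.
\end{lemma}

\begin{proof}
Let $g\in G$. Since \eqref{epi} is onto at $G/\langle g\rangle$, there is a
$G$-map $G/\langle g\rangle\to G/V_i$ for some $i$. So $g$ fixes a coset
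$xV_i$, that is, $g^x\in V_i$.
\end{proof}

\begin{lemma}\label{closure}
Suppose that $G$ has property \bVC. Then so do its quotients and its subgroups
of finite index. Moreover, every normal subgroup of $G$ is the normal closure
of a finite set.
\end{lemma}

\begin{proof}
For a quotient take the images of the $V_i$. For a subgroup $H$ with
$G=x_1H\cup\dots\cup x_sH$ take the groups $H\cap V_i^{x_j}$. A normal
subgroup $N$ is the union of the conjugates of the groups $N\cap V_i$, which
are virtually cyclic and hence finitely generated.
\end{proof}

\section{Infinite cyclic quotients}

\begin{prop}\label{count}
Suppose that $G$ has property \bVC\ and that $N$ is a normal subgroup with
$G/N$ infinite cyclic. Then among the subgroups of finite index in $N$ which
are normal in $G$ there is a minimal one.
\end{prop}

\begin{proof}
Let $tN$ generate $G/N$. If $V_i\not\leq N$, then $N\cap V_i$ has infinite
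index in the virtually cyclic group $V_i$, so it is finite. Put
\[
c=\sum_{V_i\not\leq N}|N\cap V_i|.
\]
Let $n\geq1$. The coset $Nt^n$ misses each $V_i$ contained in $N$, and meets
any other $V_i$ in at most $|N\cap V_i|$ elements. It is closed under
conjugation because $G/N$ is abelian. Hence $Nt^n$ consists of at most $c$
conjugacy classes of $G$.

If the proposition fails, there is a strictly descending chain
$N=N_0>N_1>\dots>N_c$ of normal subgroups of $G$ with $N/N_c$ finite. Choose
$n\geq1$ such that $t^n$ centralizes $N/N_c$. As $t^n$ also commutes with $t$,
it is central modulo $N_c$. Therefore each of the non-empty sets
\[
N_0t^n\supsetneq N_1t^n\supsetneq\dots\supsetneq N_ct^n
\]
is closed under conjugation in $G$. So $Nt^n$ contains at least $c+1$
conjugacy classes, a contradiction.
\end{proof}

\noindent The only other ingredient is a familiar case of the Nullstellensatz.

\begin{lemma}\label{simple}
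Every simple $\Z[t,t^{-1}]$-module is finite.
\end{lemma}

\begin{proof}
Such a module is isomorphic to a field $F=\Z[\tau,\tau^{-1}]$, where $\tau$ is
the image of $t$. Since $1+\tau$ is zero or has an inverse in
$\Z[\tau,\tau^{-1}]$, the element $\tau$ is algebraic over the prime field. In
positive characteristic this makes $F$ finite. In characteristic zero $\tau$
and $\tau^{-1}$, and hence all elements of $F$, would be integral over
$\Z[1/m]$ for some $m\geq1$. This is false for $1/p$ when $p$ is a prime not
dividing $m$.
\end{proof}

\section{The main results}

\begin{thm}\label{main}
A virtually soluble group with property \bVC\ is virtually cyclic.
\end{thm}

\begin{proof}
By Lemma \ref{closure} we may assume that the group $G$ is soluble. We use
induction on the derived length, starting with the trivial group. Let $A$ be
the last non-trivial term of the derived series. Then $G/A$ has property \bVC,
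so it is virtually cyclic by induction. Passing to a subgroup of finite index
containing $A$, we may assume that $G/A$ is trivial or infinite cyclic.

If $G=A$, then $G$ is the union of the $V_i$. So $G$ is finitely generated and
$G\otimes\Q$ is a finite union of subspaces of dimension at most one. Thus $G$
has torsion-free rank at most one and is virtually cyclic.

If $G/A=\langle tA\rangle$ is infinite cyclic, use Proposition \ref{count} to
choose $B$ minimal among the subgroups of finite index in $A$ which are normal
in $G$. Conjugation makes $B$ a $\Z[t,t^{-1}]$-module, whose submodules are
normal in $G$, and by Lemma \ref{closure} this module is finitely generated.
If $B$ were non-trivial it would have a maximal submodule. This would have
finite index by Lemma \ref{simple}, contrary to the choice of $B$. So $B=1$,
the group $A$ is finite, and $\langle t\rangle$ has finite index in $G$.
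\end{proof}

\begin{cor}\label{bredon}
Every soluble group of type $\UUFP_0$, and in particular every soluble group
of type $\UUFP_\infty$, is virtually cyclic.
\end{cor}

\begin{proof}
Combine Lemma \ref{fp0} and Theorem \ref{main}.
\end{proof}

\noindent This proves \cite[Theorem 5.1]{kmn}, and also its refinements
\cite[5.2--5.5]{kmn}, without any hypothesis on centralizers.

\medskip\noindent We turn to the application to elementary amenable groups.
It uses the following two published results, neither of which was needed
above.

\begin{itemize}
\item[(O)] (Osin \cite[Theorem 2.1]{osin}, refining Chou \cite{chou}.) Let
$\mathcal C$ be a class of groups which contains the trivial group and is
closed under directed unions. Suppose that $X\in\mathcal C$ whenever $X$ has a
normal subgroup $Y\in\mathcal C$ with $X/Y$ finite or abelian. Then
$\mathcal C$ contains all elementary amenable groups.
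\item[(BS)] (Bieri and Strebel \cite[Theorem A]{bs}.) Let $G$ be a group of
type $\FP_2$ with no non-abelian free subgroup, and let $G/N$ be infinite
cyclic. Then $G$ is an ascending HNN extension of a finitely generated
subgroup $H\leq N$. In particular, $H\leq H^t$ and
$N=\bigcup_{n\geq0}H^{t^n}$ for some $t\in G$.
\end{itemize}

\begin{thm}\label{amenable}
An elementary amenable group of type $\FP_2$ with property \bVC\ is virtually
cyclic.
\end{thm}

\begin{proof}
We first recall two standard consequences of (O) for a finitely generated
elementary amenable group $H$.
\begin{itemize}
\item[(a)] If $H$ is infinite, then a subgroup of finite index maps onto $\Z$.
Indeed, (O) applies to the class of groups all of whose infinite finitely
generated subgroups have this property.
\item[(b)] If $H\neq1$, then $H$ has a normal subgroup $L$, with $H/L$ finite
or abelian, into which $H$ does not embed. Otherwise (O) would apply to the
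class of groups into which $H$ does not embed, and this class would contain
$H$.
\end{itemize}

Let $G$ be an infinite group as in the statement. The hypotheses pass to
subgroups of finite index, so by (a) we may assume that $G$ has an infinite
cyclic quotient $G/N$. Let $B\leq N$ be a minimal subgroup as in Proposition
\ref{count}. It suffices to show that $B=1$. Take $H$ and $t$ from (BS), and
replace $H$ by its finite index subgroup $H\cap B$. Then $H$ is finitely
generated and $B$ is the ascending union of the groups $H^{t^n}$.

Suppose that $H\neq1$, and take $L$ as in (b). For a group $X$, let $W(X)$ be
the derived subgroup $X'$ if $H/L$ is abelian, and otherwise the verbal
subgroup of $X$ defined by the laws of the finite group $H/L$. In both cases
$W(H)\leq L$.

We claim that $B/W(B)$ is finite. In the first case $G/B'$ is virtually
soluble, hence virtually cyclic by Lemma \ref{closure} and Theorem \ref{main},
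and $B/B'$ has infinite index in it. In the second case $H/W(H)$ is finite,
since the variety generated by a finite group is locally finite
\cite[15.71]{neumann}. The group $B/W(B)$ is an ascending union of homomorphic
images of $H/W(H)$, so it is finite too.

The minimality of $B$ now gives $B=W(B)=\bigcup_{n\geq0}W(H)^{t^n}$. As $H$ is
finitely generated, it lies in $W(H)^{t^n}\leq L^{t^n}$ for some $n$, contrary
to the choice of $L$. Hence $H=1$ and $B=1$.
\end{proof}

\noindent Finitely presented groups are of type $\FP_2$, and so are groups of
type $\UUFP_2$ \cite[Proposition 2.6]{kmn}. Thus Theorem \ref{amenable} proves
\cite[Conjecture B]{vpw1} for elementary amenable groups and also recovers
\cite[Corollary 5.8]{kmn}. It does not decide whether the hypothesis $\FP_2$
can be dropped, a question raised in \cite[Remark 2.11]{vpw3}.

\begin{thebibliography}{99}

\bibitem{bcel} Y.~Barnea, R.~Camina, M.~Ershov and M.~L.~Lewis, \emph{On groups
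that can be covered by conjugates of finitely many cyclic or procyclic
subgroups}, arXiv:2210.15746.

\bibitem{bs} R.~Bieri and R.~Strebel, \emph{Almost finitely presented soluble
groups}, Comment. Math. Helv. \textbf{53} (1978), 258--278.

\bibitem{chou} C.~Chou, \emph{Elementary amenable groups}, Illinois J. Math.
\textbf{24} (1980), 396--407.

\bibitem{gw} J.~R.~J.~Groves and J.~S.~Wilson, \emph{Soluble groups with a
finiteness condition arising from Bredon cohomology}, Bull. Lond. Math. Soc.
\textbf{45} (2013), 89--92.

\bibitem{jpl} D.~Juan-Pineda and I.~J.~Leary, \emph{On classifying spaces for
the family of virtually cyclic subgroups}, Contemp. Math. \textbf{407} (2006),
135--145.

\bibitem{kmn} D.~H.~Kochloukova, C.~Mart\'inez-P\'erez and B.~E.~A.~Nucinkis,
\emph{Cohomological finiteness conditions in Bredon cohomology}, Bull. Lond.
Math. Soc. \textbf{43} (2011), 124--136. Results are quoted from the 2018
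revision of arXiv:0903.4079.

\bibitem{neumann} H.~Neumann, \emph{Varieties of groups}, Springer, 1967.

\bibitem{osin} D.~V.~Osin, \emph{Elementary classes of groups}, Math. Notes
\textbf{72} (2002), 75--82.

\bibitem{vpw1} T.~von Puttkamer and X.~Wu, \emph{On the finiteness of the
classifying space for the family of virtually cyclic subgroups},
arXiv:1607.03790.

\bibitem{vpw2} T.~von Puttkamer and X.~Wu, \emph{Linear groups, conjugacy
growth, and classifying spaces for families of subgroups}, arXiv:1704.05304.

\bibitem{vpw3} T.~von Puttkamer and X.~Wu, \emph{Some results related to
finiteness properties of groups for families of subgroups}, arXiv:1807.10095.

\end{thebibliography}

\end{document}
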